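# Provable reconstruction of disordered Hubbard parameters in quantum dot arrays of any size from charge stability data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks can estimate the disordered extended Hubbard parameters of a few quantum dots from charge stability diagrams. However, their training simulations are exponentially costly, and no theorem has guaranteed that the diagrams determine the parameters. We prove that they do: on any connected array and at any temperature, the total charge in the nearest neighbor diagrams fixes every on-site energy, hopping and Coulomb term. We then give an adaptive procedure that uses only equilibrium charge measurements, needs no training data, and corrects tunneling crosstalk. On a lattice of $N$ dots at a temperature $T$ below the smallest hopping, it finds all parameters to within $\eta$ from $O[(1+T^2/\eta^2)\ln N]$ shots, up to powers of $\ln(1/\eta)$. The inversion uses only one- and two-electron calculations and takes time linear in $N$. We prove that the number of shots is optimal up to logarithmic factors, and we derive an error certificate for parameters proposed by any other method.

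---

Disorder makes the Hamiltonian of a semiconductor quantum dot array differ from its design, so the Hamiltonian must be measured before the qubits can be operated. The most accessible data are charge stability diagrams, which record equilibrium occupations as gate voltages are swept.

Taylor and Das Sarma [1] showed numerically that a convolutional network recovers all site-dependent Hubbard parameters of up to five dots from such diagrams, with $R^2>0.994$. They noted two open issues. No inverse theorem ensures that the diagrams have a unique solution, and it is not known how large a local window must be to tune a large array.

Their later work reaches $5\times5$ arrays with a sliding window [2]. With all parameters unknown, it obtains $R^2=0.91$ for the central on-site energy, but only $0.51$–$0.69$ for the hoppings and Coulomb terms. Kreft *et al.* reconstruct a five-dot array from three-dot patches [3], and other networks treat spin-orbit coupling and realistic sensor signals [4]. All of these results are empirical.

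Rigorous guarantees exist for learning local Hamiltonians from copies of one Gibbs state [5]. Those algorithms measure noncommuting observables, which charge sensors do not provide, and their worst-case cost is necessarily exponential in $1/T$ [6]. Other rigorous protocols use coherent time evolution [7]. From these we borrow the strategy of isolating small clusters and probing many of them in parallel.

Here we prove the missing inverse theorem. We then show that depleting the dots around a probed dot or pair makes a window of logarithmic radius sufficient, whatever the size of the array. Each unknown can then be recovered from one point on one charge addition line. The results are analytical, and we report no simulations. The sections are arranged as follows.

- **I. Methods:** (A) the model, (B) current tuning, (C) the measurement data, (D) the inversion algorithm.
- **II. Results:** (A) uniqueness, (B) single parameter learning, (C) many parameter learning, (D) verification, (E) costs and their optimality, (F) generalizations and limits.
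- **III. Conclusion.**

## I. METHODS

### A. Model

The dots form a known connected graph with $N\ge2$ sites and $N_b$ bonds. Dot $i$ has $z_i\le z$ neighbors, where we take $z\geq2$. Let $v(r)$ be the largest number of dots within graph distance $r$ of a dot. On a $D$-dimensional lattice, $v(r)=O(r^D)$.

We use the Hamiltonian of Refs. [1,2],

$$
H=-\sum_{\langle ij\rangle,\sigma}t_{ij}(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.})-\sum_i\epsilon_in_i+\sum_{\langle ij\rangle}V_{ij}n_in_j+\sum_iU_in_{i\uparrow}n_{i\downarrow}. \tag{1}
$$

Its $P=2(N+N_b)$ unknown parameters form a vector $\theta$. The gates set chemical potentials $\mu_i$, and the state is $\rho=e^{-\beta(H-\sum_i\mu_in_i)}/Z$ at a known temperature $T=1/\beta$. The case $T=0$ means the limit $T\to0$. A *shot* is one readout of all the $n_i$ in a freshly equilibrated state.

Except in Sec. II A, we assume that $\theta$ lies in the set $\Theta$ defined by known bounds,

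$$
|\epsilon_i|\le J,\qquad 0\le V_{ij}\le\min(U_i,U_j),\qquad U_i\le J,\qquad 0<t_-\le t_{ij}\le t_+\le J, \tag{2}
$$

and that $T\le J$. We assume no disorder distribution and no smallness of $t/U$. All the many-parameter ranges of Refs. [1,2] have this form.

### B. Current Tuning Process

Conventional calibration fits the diagram of a pair of dots to an isolated double dot model [8]. A neighbor raised in energy by $\Lambda$ still shifts the levels by about $t^2/\Lambda$ through virtual tunneling. Ignoring this crosstalk at accuracy $\eta$ therefore requires $\Lambda\sim t^2/\eta$.

Reference [1] instead simulates the whole array. Its input is one diagram for each bond, in the plane

$$
\mu_i=\mu+d,\qquad \mu_j=\mu-d,\qquad \mu_k=\mu\quad(k\ne i,j). \tag{3}
$$

We write $Q_{ij}(\mu,d)=\sum_k\langle n_k\rangle$ for the total charge in this plane.

### C. Measurement Data

Fix an accuracy $0<\eta\le t_-$ and a failure probability $0<\delta\le1/4$. Let $K$ be a large constant depending only on $z$, and define

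$$
\gamma=\tanh\frac{t_-}{T},\qquad \nu=\frac{\gamma\eta}{K},\qquad \zeta=\frac{\gamma t_-}{\sqrt K},\qquad L=\ln\frac J\nu. \tag{4}
$$

In the main regime of Ref. [1], $t_-=5T$ and $\gamma>0.999$. Choose a depletion depth $\Lambda$ and a window radius $r$ with

$$
\Lambda\ge K\left(J+\frac{t_+^2}{\gamma t_-}+TL\right),\qquad r=\left\lceil\frac{2L}{\ln(\Lambda/t_+)}\right\rceil. \tag{5}
$$

Neither depends on $N$.

A *core* $A$ is a single dot or the two dots of a bond. Its *window* $B$ consists of all dots within distance $r$ of $A$. To probe $A$, we sweep a common level $x$ with

$$
\mu_k=x+u_k\quad(k\in A),\qquad \mu_k=x-\Lambda\quad(k\in B\setminus A). \tag{6}
$$

Cores at mutual distance at least $2r+2$ are probed simultaneously, each with its own $x$. Dots outside all the windows are held at $\mu_k=-\Lambda$.

Let $H|_B$ contain the terms of $H$ supported in $B$, and let $N'=\sum_{k\in B\setminus A}n_k$. Define

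$$
H_A=H|_B-\sum_{k\in A}u_kn_k+\Lambda N',\qquad f_m^A(\theta)=-T\ln \operatorname{Tr}_m e^{-\beta H_A}, \tag{7}
$$

where the trace is over the $m$-electron states of the window. The isolated window is equally likely to hold $m-1$ or $m$ electrons at $x=a_m\equiv f_m-f_{m-1}$. Thus $a_m$ is a point on the $m$th addition line.

We measure $a_1$ and $a_2$ for every core, as described in the Appendix. Since $f_0=0$, this gives estimates $\hat f_1^A$ and $\hat f_2^A$, which are exactly $P$ numbers.

Single dots are probed first, with zero offset. Bonds are then probed with the offsets $u_i=\hat f_1^{\{i\}}+T\ln2$, clipped to $[-J,J]$. These offsets approximately cancel $\epsilon_i$ and align the two levels.

### D. Inversion Algorithm

Let $\Theta_0$ be the subset of $\Theta$ with $|\epsilon_i+u_i|\le\zeta$ for all $i$. The *core parameters* of $A$ are those whose terms in Eq. (1) are supported in $A$.

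Start anywhere in $\Theta_0$ and repeat the following round $\lceil2L\rceil$ times.

1. For each dot, choose $\epsilon_i$ to match $\hat f_1^{\{i\}}$.
2. For each dot, choose $U_i$ to match $\hat f_2^{\{i\}}$.
3. For each bond, choose $t_{ij}$ to match $\hat f_1^{\{i,j\}}$.
4. For each bond, choose $V_{ij}$ to match $\hat f_2^{\{i,j\}}$.

To match means to minimize $|f_m^A-\hat f_m^A|$ over one variable. The variables $\epsilon_i$ and $t_{ij}$ range over the intervals allowed by $\Theta_0$, $U_i$ over $[0,J]$, and $V_{ij}$ over $[0,\min(U_i,U_j)]$. Core parameters take their newest values. All other parameters keep their values from the previous round, which supplies the crosstalk correction.

## II. RESULTS

### A. Uniqueness

We begin with noiseless data in the planes (3).

**Theorem 1.** *Let $t_{ij}>0$, and let $\epsilon_i,U_i,V_{ij}$ be arbitrary real numbers. Each of the following, given for every bond, determines $\theta$ uniquely.*

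*(a) For $T>0$: the function $Q_{ij}$ on any nonempty open set.*

*(b) For $T=0$: any arc of the boundary between total charges 0 and 1, together with any arc of the boundary between 1 and 2.*

*(c) For $T>0$: the values of $Q_{ij}$ at $2P+1$ pixels, common to all diagrams, for almost every choice of pixel positions. The exceptional set of choices is independent of $\theta$.*

*Proof.* Let $E_m(d)$ be the $m$-electron ground energy of $H-d(n_i-n_j)$. We first show that the data fix the large-$d$ expansions of $E_1$ and $E_2$.

In case (a), $Q_{ij}$ is real analytic, so it is determined on the whole plane. So is $\ln Z=\beta\int_{-\infty}^\mu Q_{ij}\,d\mu'$, and hence each coefficient in $Z=\sum_me^{\beta\mu m}Z_m(d)$. As $d\to\infty$, the one- and two-electron ground states concentrate on dot $i$, with a gap of at least $d-O(1)$. Thus $E_1=-T\ln(Z_1/2)$ and $E_2=-T\ln Z_2$ up to exponentially small terms.

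In case (b), the boundaries are $\mu=E_1(d)$ and $\mu=E_2(d)-E_1(d)$. By spin symmetry, these energies are attained with one up electron, and with one up and one down electron. In either sector the Hamiltonian is an irreducible matrix with nonpositive off-diagonal entries. By the Perron–Frobenius theorem its lowest eigenvalue is simple, and hence analytic for all real $d$. The arcs therefore determine both functions.

We now compute the expansions. Put $b_j=2$ and $b_k=1$ for $k\neq i,j$, and set $t_{ik}=0$ for non-neighbors. Perturbation theory in $1/d$ gives the normalized one-electron ground state amplitudes $\phi_k=t_{ik}/(b_kd)+O(d^{-2})$ for $k\ne i$, and

$$
E_1=-d-\epsilon_i-\frac{X_{ij}}d+O(d^{-2}),\qquad X_{ij}=\sum_kt_{ik}^2-\tfrac12t_{ij}^2. \tag{8}
$$

For two electrons, use the trial state $\phi\otimes\phi$. It is an eigenstate of the noninteracting part, and it has weight $O(d^{-2})$ outside the doubly occupied dot $i$. Its energy variance is therefore $O(d^{-2})$. Temple's inequality [9] bounds the error of a trial energy by the variance divided by the distance to the second level, which here gives $O(d^{-3})$. Evaluating the interaction energy,

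$$
E_2-2E_1=U_i+\frac{2Y_{ij}}{d^2}+O(d^{-3}),\qquad Y_{ij}=\sum_ky_{ik}-\tfrac34y_{ij}, \tag{9}
$$

where $y_{ik}=t_{ik}^2(V_{ik}-U_i)$.

The limit $d\to-\infty$ gives the same quantities with $i$ and $j$ exchanged. So all $\epsilon_i$, $U_i$, $X_{ij}$ and $Y_{ij}$ are known. Summing over the neighbors $k$ of $i$ and solving gives

$$
t_{ij}^2=2\left[\frac{\sum_kX_{ik}}{z_i-1/2}-X_{ij}\right],\qquad V_{ij}=U_i+\frac4{3t_{ij}^2}\left[\frac{\sum_kY_{ik}}{z_i-3/4}-Y_{ij}\right]. \tag{10}
$$

This proves (a) and (b).

For (c), we use Sontag's dimension count [10]. Write $\xi=(\mu,d)$, and let $F(\theta,\theta',\xi)$ be the sum over bonds of the squared differences between the two total charges. For $\theta\ne\theta'$, $F$ is analytic in $\xi$ and, by (a), not identically zero. At any zero, some $\xi$-derivative of $F$, possibly of order zero, therefore vanishes with nonzero $\xi$-gradient.

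Consequently, the tuples $(\theta,\theta',\xi_1,\dots,\xi_n)$ with $\theta\neq\theta'$ and $F=0$ at all $n$ pixels lie in countably many manifolds of dimension $2P+n$. For $n>2P$, their projection onto the $2n$ pixel coordinates has measure zero. ∎

For the five-dot ring, 41 generic noiseless pixels of total charge per diagram thus suffice. Reference [1] uses 1000 site-resolved pixels per diagram. Theorem 1 gives no control of noise, so we now turn to the measurements of Sec. I C.

### B. Single Parameter Learning

We show that each measured number responds strongly to its own parameter and weakly to all parameters outside its core.

From here on, $C$ denotes positive constants that depend only on $z$ and not on $K$. We choose $K$ last. Proofs are written for $T>0$. The bounds are uniform as $T\to0$ and hold in that limit, with derivatives read as difference quotients.

Since $|B|\le4z^r$, $r\le3L$ and $\beta\Lambda\ge KL$, a sufficiently large $K$ ensures

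$$
|B|e^{-\beta\Lambda/16}\le e^{-2L}\le\frac{\nu}{KJ}. \tag{11}
$$

We will use two standard facts. A free energy is concave in the couplings. Its derivative with respect to a coupling is the thermal mean of the corresponding operator.

Let $H_A^0$ and $g_m$ be given by Eq. (7) with $B$ replaced by $A$. They describe the isolated core.

**Lemma 1 (weak crosstalk).** *Suppose that $|\epsilon_k|,|u_k|\le J$, $0\le t_{kl}\le t_+$ and $0\le U_k,V_{kl}\le2J$. Then:*

*(a) For $m\le2|A|$, $\;0\le g_m-f_m\le\zeta/2$.*

*(b) For $m>2|A|$, $\;f_m\ge(m-2|A|)\Lambda/4-CJ$.*

*(c) For $m=1,2$, the $m$-electron thermal state has $\langle N'\rangle\le\gamma^2K^{-3/2}$. The sum of $|\partial f_m/\partial\theta_b|$ over all non-core parameters $\theta_b$ is at most $\kappa\equiv C\gamma K^{-3/4}$.*

*Proof.* Temporarily replace the depth in $H_A$ by any $\Lambda'\in[\Lambda/2,\Lambda]$. The interactions not contained in $H_A^0$ are nonnegative. Hopping inside $B\setminus A$ is bounded below by $-zt_+N'$. A bond from $a\in A$ to $k\notin A$ obeys

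$$
-t_{ak}\sum_\sigma(c^\dagger_{a\sigma}c_{k\sigma}+\text{h.c.})\ge-\frac{8t_+^2}{\Lambda'}n_a-\frac{\Lambda'}8n_k .
$$

There are at most $2z$ such bonds, and each $k$ belongs to at most two. Hence

$$
H_A\ge H_A^0+\tfrac12\Lambda'N'-h,\qquad h=64zt_+^2/\Lambda .
$$

By Eq. (11), $B\setminus A$ has at most $(2|B|)^l\le e^{\beta\Lambda'l/4}$ states with $l$ electrons. Therefore

$$
e^{-\beta f_m}\le e^{\beta h}\sum_{l\ge0:\ 0\le m-l\le2|A|}e^{-\beta(g_{m-l}+l\Lambda'/4)}. \tag{12}
$$

The sum has at most five terms, and $|g_k|\le CJ$. Taking $\Lambda'=\Lambda$ proves (b).

For $m\le2|A|$, separating the term $l=0$ gives

$$
g_m-f_m\le h+4Te^{-\beta\Lambda/16}\le C\gamma t_-/K\le\zeta/2 .
$$

The variational principle, restricted to states with $N'=0$, gives $f_m\le g_m$. This proves (a) for every $\Lambda'$ in the stated range.

Concavity in the depth now gives

$$
\langle N'\rangle\le\frac{f_m(\Lambda)-f_m(\Lambda/2)}{\Lambda/2}\le\frac\zeta\Lambda\le\gamma^2K^{-3/2}.
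$$

Every non-core term involves a dot of $B\setminus A$. The absolute derivatives with respect to non-core $\epsilon$, $U$ and $V$ therefore sum to at most $(2+2z)\langle N'\rangle$. A hopping derivative has magnitude at most $2\sqrt{\langle n_k\rangle\langle n_l\rangle}$. By Cauchy–Schwarz, the non-core hoppings contribute at most $2z\sqrt{m\langle N'\rangle}$ in total. This proves (c). ∎

Call a bond core *aligned* if its own parameters obey Eq. (2) and $|\epsilon_k+u_k|\le\zeta$ on both dots.

**Lemma 2 (sensitivity).** *Under the hypotheses of Lemma 1, single dots and aligned bonds satisfy*

$$
-\frac{\partial f_1^{\{i\}}}{\partial\epsilon_i}\ge\frac12,\qquad
\frac{\partial f_2^{\{i\}}}{\partial U_i}\ge\frac12,\qquad
-\frac{\partial f_1^{\{i,j\}}}{\partial t_{ij}}\ge\frac\gamma4,\qquad
\frac{\partial f_2^{\{i,j\}}}{\partial V_{ij}}\ge\frac1{60}.
$$

*Proof.* The first two derivatives are the probabilities that all the electrons are on dot $i$. Each is at least $1-\langle N'\rangle$.

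For a bond, let $\bar g_m$ be the free energies of the isolated double dot with both levels exactly zero. Lemma 1(a) and alignment give $|f_m-\bar g_m|\le5\zeta$ for $m\le4$. This remains true when $t=t_{ij}$ is lowered by $t_-/2$ or $V=V_{ij}$ is raised by $t_-$.

Since $\bar g_1=-T\ln(4\cosh\beta t)$, concavity gives

$$
-\frac{\partial f_1}{\partial t}\ge\frac{f_1(t-t_-/2)-f_1(t)}{t_-/2}\ge\tanh\frac{\beta t_-}2-\frac{20\zeta}{t_-}\ge\frac\gamma2-\frac{20\gamma}{\sqrt K}\ge\frac\gamma4 .
$$

With two electrons, the double dot has three triplets at energy $V$. Its $(1,1)$ singlet, also at $V$, couples with amplitude $\sqrt2\,t$ to the doubly occupied states at $U_i$ and $U_j$. Put $U_-=\min(U_i,U_j)$. Keeping only the lower doubly occupied state bounds the ground energy by

$$
\bar E_2\le\frac{U_-+V}2-\sqrt{2t^2+\frac{(U_--V)^2}4}. \tag{13}
$$

This is below $V$, so the ground state is a singlet. Whenever $V\le U_-+t$, Eq. (13) also gives $U_--\bar E_2\ge t$.

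The amplitude of double occupancy on dot $k$, relative to the $(1,1)$ amplitude, is $\sqrt2\,t/(U_k-\bar E_2)\le\sqrt2$. The ground state thus has $(1,1)$ weight at least $1/5$. Its thermal probability is at least $1/6$, so $\partial\bar g_2/\partial V\ge1/30$ throughout $[V,V+t_-]$. Concavity gives

$$
\frac{\partial f_2}{\partial V}\ge\frac{f_2(V+t_-)-f_2(V)}{t_-}\ge\frac1{30}-\frac{10\zeta}{t_-}\ge\frac1{60}.\qquad∎
$$

### C. Many Parameter Learning

The $f_m^A$ describe isolated windows, whereas the experiment acts on the coupled array with many cores occupied at once. The following lemma, proved in the Appendix, connects the two.

**Lemma 3 (measurement).** *With probability at least $1-\delta$, all the estimates satisfy $|\hat f_m^A-f_m^A(\theta)|\le C\nu$. They are obtained with $|\mu_k|\le2\Lambda$ from*

$$
M=O\!\left(v(2r+1)\left[\frac{T^2}{\gamma^2\eta^2}\ln\frac N\delta+L\ln\frac{NL}\delta\right]\right) \tag{14}
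$$

*shots. The implied constant depends only on $z$.*

**Theorem 2.** *There is a constant $K$, depending only on $z$, such that for every $\theta\in\Theta$ the algorithm of Sec. I D returns $\hat\theta$ with $\|\hat\theta-\theta\|_\infty\le\eta$, with probability at least $1-\delta$. It uses the $M$ shots of Eq. (14) and $O(NL^2)$ diagonalizations of matrices of dimension $O(v(r)^2)$.*

*Proof.* Assume the event of Lemma 3. For a single dot, $g_1=-\epsilon_i-T\ln2$. Lemma 1(a) then gives $|\epsilon_i+u_i|\le\zeta/2+C\nu\le\zeta$, so $\theta\in\Theta_0$.

By Lemma 2, each matching step concerns a monotone function. Bisection finds its minimizer to within $\nu$ in $O(L)$ evaluations. Each evaluation diagonalizes a one- or two-electron matrix of dimension at most $2|B|^2$. This gives the stated computational cost.

Let $\Delta$ be the largest parameter error before a round. Let $\Delta_\epsilon,\Delta_U,\Delta_t,\Delta_V$ be the largest errors of each type after it.

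In each step, compare the chosen value with the true one. In step 4, first truncate the true $V_{ij}$ to the allowed interval, which moves it by at most $\Delta_U$. Apart from this truncation, the residual at the comparison value has three sources:

- measurement error, at most $C\nu$;
- errors in non-core parameters, contributing at most $\kappa\Delta$ by Lemma 1(c);
- errors in core parameters updated earlier in the round, whose derivatives have magnitude at most 2.

The residual at the minimizer is no larger. Dividing by the slopes in Lemma 2, and noting that $f_1$ does not depend on $U$ or $V$, we obtain

$$
\begin{aligned}
\Delta_\epsilon&\le C(\nu+\kappa\Delta),&
\Delta_U&\le C(\nu+\kappa\Delta+\Delta_\epsilon),\\
\Delta_t&\le C(\nu+\kappa\Delta+\Delta_\epsilon)/\gamma,\qquad&
\Delta_V&\le C(\nu+\kappa\Delta+\Delta_\epsilon+\Delta_U+\Delta_t).
\end{aligned}
$$

Since $\kappa/\gamma=CK^{-3/4}$, a sufficiently large $K$ gives

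$$
\Delta_{\rm new}\le\frac C\gamma(\nu+\kappa\Delta)\le\frac\Delta2+\frac{C\nu}\gamma. \tag{15}
$$

Initially $\Delta\le2J$. After $\lceil2L\rceil$ rounds, $\Delta\le2\nu+2C\nu/\gamma$. This is at most $\eta$ for large $K$, because $\nu/\gamma=\eta/K$. ∎

The theorem bounds the largest error anywhere in the array, for every disorder realization. Because the iteration removes the $t^2/\Lambda$ bias, the gate range needs to grow with precision only through the term $T\ln(1/\eta)$.

### D. No Trust Verification Scheme

Reference [1] proposed checking a network's prediction against additional measurements. Our $P$ numbers turn that proposal into a quantitative certificate.

**Corollary.** *On the event of Lemma 3, the following holds for all $\theta'\in\Theta$ simultaneously. Let $R=\max_{A,\,m\le2}|f_m^A(\theta')-\hat f_m^A|$. Then $R\le C(\|\theta'-\theta\|_\infty+\nu)$. Conversely, if $R\le\zeta/2$, then*

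$$
\|\theta'-\theta\|_\infty\le C(R+\nu)/\gamma. \tag{16}
$$

*Proof.* The first claim follows from the derivative bounds above. If $R\le\zeta/2$, Lemma 1(a) places $\theta'$ in $\Theta_0$. Repeat the derivation of Eq. (15) with $\theta'$ as both the old and the new vector, now with residuals at most $R$. This gives $\Delta\le\Delta/2+C(R+\nu)/\gamma$. ∎

An inaccurate prediction therefore cannot pass the test, even if it was fitted to the test data.

### E. Costs

On a $D$-dimensional lattice, $v(2r+1)=O(L^D)$. The inversion then costs $N$ times a power of $L$, and the number of shots grows only as $\ln N$. The next result shows that little further improvement is possible. Its first part adapts the hypothesis testing approach of Ref. [6] to adaptive gates.

**Theorem 3.** *Let $\eta\le J/2$ and $\delta\le1/4$. On any array, suppose that a protocol uses $M$ shots with arbitrary, adaptively chosen $\mu_i$, and attains error $\eta$ with probability at least $1-\delta$ for all $\theta\in\Theta$. Then*

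$$
M\ge\frac{T^2}{22\eta^2}\ln\frac N\delta\qquad\text{and}\qquad M\ge\log_3\frac J{2\eta}. \tag{17}
$$

*The first bound holds even if each shot may be an arbitrary quantum measurement.*

*Proof.* For the first bound we may assume $T>0$. Take $\theta^0\in\Theta$ with all $\epsilon_i=-J$, and obtain $\theta^i$ by raising $\epsilon_i$ by $3\eta$.

At any gate setting, $0\le\partial\langle n_i\rangle/\partial\epsilon_i\le\beta\operatorname{Var}(n_i)\le\beta$. The relative entropies of the two Gibbs states therefore satisfy

$$
S(\rho^i\|\rho^0)+S(\rho^0\|\rho^i)=3\beta\eta\,\big(\langle n_i\rangle_{\theta^i}-\langle n_i\rangle_{\theta^0}\big)\le9\beta^2\eta^2 .
$$

By data processing and the chain rule, the complete measurement records have relative entropy at most $9M\beta^2\eta^2$.

The events "the output is within $\eta$ of $\theta^i$", for $i=0,\dots,N$, are disjoint. For some $i\ge1$, this event has probability at most $\delta/N$ under $\theta^0$. It has probability at least $1-\delta$ under $\theta^i$. Using $N/\delta\ge8$,

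$$
9M\beta^2\eta^2\ge(1-\delta)\ln\frac N\delta-\ln2\ge\frac5{12}\ln\frac N\delta ,
$$

which proves the first bound.

For the second, choose each $\epsilon_i$ uniformly from a grid of spacing $3\eta$. There are at least $(2J/3\eta)^N$ possibilities, and any output is correct for at most one. With its internal randomness fixed, the protocol has at most $3^{NM}$ outputs. An average success probability of $3/4$ therefore requires $3^M\ge J/2\eta$. ∎

For $T\le t_-$ we have $\gamma\ge\tanh1$, so on lattices Eq. (14) is optimal up to logarithmic factors.

Those factors disappear with a larger gate range. If also $\Lambda\ge t_+(J/\eta)^\alpha$ for any fixed $\alpha>0$, then $r=O(1)$. For $\eta\le T/L$, the upper and lower bounds then agree up to a constant:

$$
M\asymp\frac{T^2}{\eta^2}\ln\frac N\delta .
$$

With gate control, cooling thus reduces the cost of learning. This contrasts with the exponential worst-case cost of learning from one fixed Gibbs state [6].

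### F. Generalizations and Limits

The proof of Theorem 1(a) also applies to nonzero hoppings of arbitrary sign or phase, and then determines $|t_{ij}|$. It recovers the parameters of Eq. (1) even in the presence of unknown longer-range density interactions, because these enter Eq. (9) only at order $d^{-4}$. Theorem 2 tolerates independent zero-mean sensor noise of bounded variance in each window's charge, since its estimator uses only two moments.

Like Refs. [1,2], we assume equilibrium, calibrated chemical potentials, and Hubbard parameters that do not change as the $\mu_i$ are swept. We do not learn lever arms, as Ref. [3] does.

Theorem 2 uses adaptive settings and a wider voltage range than the fixed grid of Ref. [1]. The constant $K$ produced by our proofs is large and has not been optimized. We also count shots rather than elapsed time, and a dot surrounded by depleted neighbors may equilibrate slowly with a distant reservoir [11]. We claim no optimality for $T\gg t_-$.

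## III. CONCLUSION

Nearest neighbor charge stability diagrams uniquely determine the disordered extended Hubbard model, and the total charge already contains the necessary information. With adaptive gates, two addition points per dot and two per bond determine every parameter stably, with a certificate of accuracy.

Within this model, the five-dot numerical result of Ref. [1] thereby extends to arrays of any size and any bounded-degree geometry. This includes the hoppings and Coulomb terms that remained difficult in Ref. [2]. The inversion is linear in the number of dots, and at low temperature the number of measurements on a lattice is optimal up to logarithmic factors.

## REFERENCES

[1] J. R. Taylor and S. Das Sarma, Phys. Rev. B **111**, 035301 (2025), arXiv:2405.04524.

[2] J. R. Taylor and S. Das Sarma, arXiv:2604.18711.

[3] B. Kreft, E. van Nieuwenburg, and J. A. Krzywda, arXiv:2612.26880.

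[4] J. R. Taylor, K. Laubscher, and S. Das Sarma, arXiv:2604.05052; *Machine-learning-based characterization and tuning of quantum dot arrays from simulated charge-sensor data*, arXiv:2612.50610.

[5] A. Anshu, S. Arunachalam, T. Kuwahara, and M. Soleimanifar, Nat. Phys. **17**, 931 (2021); A. Bakshi, A. Liu, A. Moitra, and E. Tang, arXiv:2310.02243; C.-F. Chen, A. Anshu, and Q. T. Nguyen, arXiv:2504.02706; T. Bergamaschi, arXiv:2610.01074; T.-H. Yang, arXiv:2611.01520.

[6] J. Haah, R. Kothari, and E. Tang, Nat. Phys. **20**, 1027 (2024), arXiv:2108.04842; see also T. Farajollahpour, arXiv:2612.02620.

[7] H.-Y. Huang, Y. Tong, D. Fang, and Y. Su, arXiv:2210.03030; H. Ni, H. Li, and L. Ying, arXiv:2312.17390; S. Brahmachari, S. Zhu, I. Marvian, and Y. Tong, arXiv:2601.10380.

[8] X. Wang, S. Yang, and S. Das Sarma, Phys. Rev. B **84**, 115301 (2011); T. Hensgens *et al.*, Nature **548**, 70 (2017); W. Wang, J. D. Rooney, and H. Jiang, arXiv:2309.03400.

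[9] G. Temple, Proc. R. Soc. Lond. A **119**, 276 (1928).

[10] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).

[11] C. Volk *et al.*, npj Quantum Inf. **5**, 29 (2019).

[12] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); H. Araki and G. L. Sewell, Commun. Math. Phys. **52**, 103 (1977).

[13] G. Lugosi and S. Mendelson, Found. Comput. Math. **19**, 1145 (2019).

## APPENDIX: PROOF OF LEMMA 3

For a core $A$, define

$$
w_m(x)=e^{\beta(mx-f_m)},\qquad \Phi(x)=T\ln\sum_mw_m(x).
$$

The function $\Phi$ is convex, and $\Phi'$ is the mean charge of the isolated window. By Lemma 1(a), $|a_1|,|a_2|\le CJ$. All sweeps below stay within $|x|\le CJ$, so $|\mu_k|\le2\Lambda$.

### 1. Locality in the full array

Fix any simultaneous gate setting from Sec. I C. A dot $k$ outside all the cores has $-\epsilon_k-\mu_k\ge\Lambda/2$. Write $c=c_{k\sigma}$, $p_k=\langle c^\dagger c\rangle$ and $\mathcal H=H-\sum_l\mu_ln_l$.

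In an eigenbasis of $\mathcal H$, apply Jensen's inequality to $e^{-\beta(E_b-E_a)}$ with the weights $\rho_a|c_{ba}|^2/p_k$. This gives the energy–entropy balance inequality [12],

$$
\exp\!\big(-\beta\langle c^\dagger[\mathcal H,c]\rangle/p_k\big)\le\langle cc^\dagger\rangle/p_k\le1/p_k .
$$

The commutator is

$$
-[\mathcal H,c]=\Big(-\epsilon_k-\mu_k+U_kn_{k,-\sigma}+\sum_lV_{kl}n_l\Big)c-\sum_lt_{kl}c_{l\sigma}.
$$

Since $U,V\ge0$, Cauchy–Schwarz yields

$$
\Big(\frac\Lambda2-T\ln\frac1{p_k}\Big)\sqrt{p_k}\le\sum_lt_{kl}\sqrt{p_l}.
$$

Put $q=4zt_+/\Lambda$. Either $p_k\le e^{-\beta\Lambda/4}$, or $\sqrt{p_k}$ is at most $q$ times the largest neighboring $\sqrt{p_l}$. By induction on $\ell$, every dot at distance at least $\ell$ from all the cores obeys

$$
\sqrt{p_k}\le\max\big(q^\ell,e^{-\beta\Lambda/8}\big). \tag{A1}
$$

Let $W$ contain the hopping and interaction terms on the bonds leaving $B$. Equation (A1) holds equally in the Gibbs state of $\mathcal H-W$. There are at most $z|B|$ such bonds, and their endpoints are at distance at least $r$ from every core.

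For large $K$ we have $zq^2\le t_+/\Lambda$, so $|B|q^{2r}\le4e^{-2L}$ by Eq. (5). Using Cauchy–Schwarz on each bond and Eq. (11), we find in both states

$$
|\langle W\rangle|\le8Jz|B|\max\big(q^{2r},e^{-\beta\Lambda/4}\big)\le C\nu/K .
$$

Bogoliubov's inequality states that the free energies obey

$$
\langle W\rangle_{\mathcal H}\le \mathcal F(\mathcal H)-\mathcal F(\mathcal H-W)\le\langle W\rangle_{\mathcal H-W}.
$$

Here $\mathcal F(\mathcal H-W)$ equals $-\Phi(x)$ plus a term independent of this window's $x$. Also $\partial_x\mathcal F(\mathcal H)=-\langle N_B\rangle$, where $N_B=\sum_{k\in B}n_k$. For any fixed settings of the other windows, therefore,

$$
\left|\int_x^{x+s}\langle N_B\rangle\,dx'-\big[\Phi(x+s)-\Phi(x)\big]\right|\le\frac{C\nu}K. \tag{A2}
$$

At most $2z^\ell$ dots lie at distance $\ell$ from $A$, and $zq\le1/2$. The triangle inequality and Eq. (A1) give

$$
\langle N_B^2\rangle^{1/2}\le4\sum_{\ell\ge0}(zq)^\ell+2|B|e^{-\beta\Lambda/8}\le9. \tag{A3}
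$$

### 2. Visibility of the first two addition lines

For single dots and aligned bonds, we claim that

$$
\sum_kw_k(a_m)\le Cw_m(a_m)=Cw_{m-1}(a_m),\qquad m=1,2. \tag{A4}
$$

Dropping the repulsion increases each partition function. A free-fermion $k$-particle partition function is at most the $k$th power of the one-particle function divided by $k!$. Hence $e^{-\beta f_k}\le e^{-k\beta f_1}/k!$. This proves the case $m=1$. It also shows that $a_2\ge a_1$, so $1=w_0\le w_1=w_2$ at $x=a_2$.

Lemma 1(b) gives, for $|x|\le CJ$,

$$
\sum_{k>2|A|}w_k(x)\le2e^{-\beta\Lambda/8}\le\nu/J. \tag{A5}
$$

It remains to bound $w_3$ and $w_4$ for a bond. The double dot of Lemma 2 has ground energies

$$
\bar E_1=-t,\qquad \bar E_2\le\tfrac12(U_-+V)-\sqrt2\,t,\qquad \bar E_3\ge U_-+2V-t,\qquad \bar E_4\ge2U_-+4V .
$$

Thus $\bar E_3+\bar E_1-2\bar E_2$ and $\bar E_4+2\bar E_1-3\bar E_2$ are both at least $0.8t$. Since $|f_k-\bar E_k|\le5\zeta+T\ln6$ and $30\zeta\le0.8t_-$, the same combinations of the $f_k$ are at least $-CT$. At $x=a_2$ these combinations equal $T\ln(w_2/w_3)$ and $T\ln(w_2/w_4)$. This proves Eq. (A4).

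Now $\Phi(x)\ge kx-f_k$ for all $k$ and $x$. By Eq. (A4), equality holds to within $CT$ at $x=a_m$ for both $k=m-1$ and $k=m$. Convexity then gives, for a constant $C_1$,

$$
\Phi'(x)\le m-\tfrac34\quad(x<a_m-C_1T),\qquad \Phi'(x)\ge m-\tfrac14\quad(x>a_m+C_1T). \tag{A6}
$$

### 3. Locating the lines

Put $s=\max(T,\nu)$. In each shot, draw every window's level independently and uniformly from its current interval $[x,x+s]$, and record $N_B$. By Eq. (A2), the mean equals

$$
\bar Q(x)=\frac{\Phi(x+s)-\Phi(x)}s
$$

up to a bias of $C\nu/(Ks)$. By Eq. (A3), the variance is bounded by a constant. For such a variable, the median-of-means estimator attains error $\lambda\leq1$ with probability $1-\delta'$ from $C\lambda^{-2}\ln(1/\delta')$ independent samples [13].

*Coarse stage.* Bisect the initial interval for $a_m$. At each midpoint $x$, estimate $\bar Q(x)$ to within $1/8$ and compare it with $m-1/2$. By Eq. (A6), a larger estimate implies $a_m\le x+Cs$. Otherwise $a_m\ge x-Cs$.

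After at most $CL$ steps we obtain $x_0$ with $a_m-Cs\le x_0\le a_m$. If $T\le\nu$, this already locates $a_m$ to within $C\nu$.

*Fine stage.* Suppose $T>\nu$, so that $s=T$. Let $\pi_k=w_k(x_0)e^{-\beta\Phi(x_0)}$ be the charge distribution of the isolated window at $x_0$. Since $\Phi(x_0)\le\Phi(a_m)$ and $a_m-x_0\le CT$, Eq. (A4) gives $\pi_{m-1},\pi_m\ge1/C$.

Estimate $\bar Q(x_0-lT)$ for $l=1,\dots,4$ to within $C\nu/T$. Partial sums of these values determine the left sides of

$$
e^{\beta[\Phi(x_0-lT)-\Phi(x_0)]}=\sum_k\pi_ke^{-kl},\qquad l=0,\dots,4,
$$

to the same order. By Eq. (A5), the terms with $k>4$ contribute at most $\nu/T$. Inverting the fixed $5\times5$ Vandermonde matrix $(e^{-kl})$ therefore gives $\pi_0,\dots,\pi_4$ to within $C\nu/T$.

Clip the estimates of $\pi_{m-1}$ and $\pi_m$ to $[1/C,1]$. The identity

$$
a_m=x_0+T\ln(\pi_{m-1}/\pi_m)
$$

then gives $a_m$ to within $C\nu$.

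### 4. Counting shots

Each core is within distance $2r+1$ of at most $Cv(2r+1)$ others. Greedy coloring therefore divides the dots, and then the bonds, into $Cv(2r+1)$ classes whose members can be probed simultaneously. If the single-dot estimates succeed, Lemma 1(a) gives $|\epsilon_i+u_i|\le\zeta/2+C\nu\le\zeta$. All bonds are then aligned, as step 2 requires.

There are at most $CNL$ coarse estimates and $CN$ fine estimates. Assign them failure probabilities $\delta/(2CNL)$ and $\delta/(2CN)$, respectively. By a union bound, all succeed with probability at least $1-\delta$. Each class uses at most

$$
C\left[L\ln\frac{NL}\delta+\frac{T^2}{\nu^2}\ln\frac N\delta\right]
$$

shots. Substituting $\nu=\gamma\eta/K$ gives Eq. (14). ∎
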